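\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\bX}{\mathfrak X}
\newcommand{\n}{\mathfrak n}
\newcommand{\J}{\overline J}
\newcommand{\half}{\tfrac12}
\newcommand{\rd}[1]{\langle #1\rangle}
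\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\TF}{TF}
\DeclareMathOperator{\Simp}{Simp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Smoothable fine compactified Jacobians]{A short proof of the classification of smoothable fine compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viviani, building on work of Pagani--Tommasi, proved that a fine compactified Jacobian of a nodal curve is smoothable if and only if it is defined by a general V-stability condition, if and only if its number of irreducible components is the number of spanning trees of the dual graph. We give a short proof of this theorem, with all of its equivalent conditions. The proof rests on two counts. A generic one-parameter subgroup shows that every fine compactified Jacobian has an integral multiplicity $\rho$, the ratio of the two numbers above. A comparison of volumes in a real torus then shows both that smoothability forces $\rho=1$ and that V-stable limits exist.
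\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note is concerned with the following

\medskip
\textbf{Question:} Which proper moduli spaces of rank-$1$ torsion-free sheaves on a nodal curve are limits of Jacobians of smooth curves?
\medskip

The answer was found by Viviani \cite{Viv}, who completed the work of Pagani--Tommasi \cite{PT1,PT2}. Our purpose is to give a simpler proof of it, which uses no result from these papers or from their sequels.

Let $X$ be a connected projective nodal curve over an algebraically closed field $k$, with dual graph $\Gamma$, and fix $d\in\Z$. Let $\TF^d_X$ be the $\mathbb G_m$-rigidified stack of rank-$1$ torsion-free sheaves of degree $d$ on $X$. By a \emph{fine compactified Jacobian} we mean a non-empty open substack $\J\subset\TF^d_X$ which is proper and connected. A \emph{smoothing} of $X$ is a flat proper curve $\X$ over a discrete valuation ring $R$, with special fiber $X$ and smooth generic fiber $\X_\eta$. It is \emph{regular} if $\X$ is a regular scheme.

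\subsection*{The results}

A subcurve $Y\subset X$ is \emph{biconnected} if $Y$ and the complementary subcurve $Y^c$ are non-empty and connected. Following \cite{Viv}, a \textbf{general V-stability condition} of degree $d$ is a family of integers $\n=(\n_Y)$, indexed by the biconnected subcurves, such that
\begin{equation}\label{E:V}
\n_Y+\n_{Y^c}=d+1-|Y\cap Y^c|,\qquad
\n_{Y_1\cup Y_2}-\n_{Y_1}-\n_{Y_2}-|Y_1\cap Y_2|\in\{-1,0\}.
\end{equation}
The second condition is imposed whenever $Y_1,Y_2$ have no common component and $Y_1$, $Y_2$, $Y_1\cup Y_2$ are biconnected. We write $I_Y$ for the torsion-free quotient of $I|_Y$, and $\deg_YI=\chi(I_Y)-\chi(\cO_Y)$.

\begin{theoremalpha}[{\cite[Thm.~B]{Viv}}]\label{ThmA}
For every general V-stability condition $\n$ of degree $d$, the locus
\[
\J_X(\n):=\{I\in\TF^d_X:\ \deg_YI\ge\n_Y\text{ for all biconnected }Y\}
\]
is a fine compactified Jacobian, and it determines $\n$.
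\end{theoremalpha}

The \emph{type} of a sheaf is the pair $(G,D)$, where $G\subset\Gamma$ is the spanning subgraph of the nodes at which the sheaf is free, and $D$ is the multidegree of its pull-back to the normalization of $X$, modulo torsion. Let $\cP(\J)$ be the set of types that occur in $\J$, and $\cP(\J)(G)$ the set of those with given $G$. Let $c(G)$ be the number of spanning trees of $G$. Here is the classification theorem.

\begin{theoremalpha}[{\cite[Thms.~D, E]{Viv}}]\label{ThmB}
For a fine compactified Jacobian $\J\subset\TF^d_X$, the following are equivalent.
\begin{enumerate}
\item\label{B:V} $\J=\J_X(\n)$ for a general V-stability condition $\n$.
\item\label{B:univ} $\J$ is \emph{universally smoothable}: if $\bX\to\Spec R_X$ is the semiuniversal effective deformation of $X$, then $\J$ is the closed fiber of an open substack of $\TF^d_{\bX/R_X}$ which is proper and flat over $R_X$.
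\item\label{B:sm} $\J$ is \emph{smoothable}: for every smoothing $\X/R$, the open subscheme $\J_\X:=\J\sqcup\Pic^d_{\X_\eta}$ of $\TF^d_{\X/R}$ is proper over $R$.
\item\label{B:weak} $\J$ is \emph{weakly smoothable}: $\J_\X$ is proper for at least one smoothing, not necessarily regular.
\item\label{B:Ner} $\J$ is of \emph{N\'eron type}: for every regular smoothing, $\J_\X$ is proper and its smooth locus over $R$ is the N\'eron model of $\Pic^d_{\X_\eta}$.
\item\label{B:sN} $\J$ is of \emph{sN-type}: for every connected spanning subgraph $G$, the divisors in $\cP(\J)(G)$ represent exactly once each chip-firing class on $G$ of degree $d-|E(\Gamma)\setminus E(G)|$.
\item\label{B:nsN} $\J$ is of \emph{numerical sN-type}: $|\cP(\J)(G)|=c(G)$ for every such $G$.
\item\label{B:N} $\J$ is of \emph{N-type}: the condition in \eqref{B:sN} holds for $G=\Gamma$.
\item\label{B:nN} $\J$ is of \emph{numerical N-type}: $|\cP(\J)(\Gamma)|=c(\Gamma)$.
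\item\label{B:irr} The number of irreducible components of $\J$ is $c(\Gamma)$.
\end{enumerate}
\end{theoremalpha}

We also reprove the combinatorial Main Theorem of \cite[\S1.5]{Viv}; see Theorem \ref{T:comb}. The starting point of our proof is the following statement, which holds whether or not $\J$ is smoothable.

\begin{theoremalpha}\label{ThmC}
For every fine compactified Jacobian $\J$ there is an integer $\rho\ge1$, its \emph{multiplicity}, such that
\[
|\cP(\J)(G)|=\rho\cdot c(G)\quad\text{for every spanning subgraph }G\subset\Gamma.
\]
\end{theoremalpha}

For curves of genus one, Theorem \ref{ThmC} follows from \cite[\S3]{PT1}. For arbitrary curves we know only of the inequality $|\cP(\J)(G)|\ge c(G)$ in the literature; see \cite[Thm.~A]{Viv} and \cite{FPV2}.

\medskip
Let us explain how the proof goes. Each type supported on a spanning tree gives a box in a real torus, and by the matrix-tree theorem these boxes have total volume $\rho$ times that of the torus. Separatedness over a smoothing makes the boxes disjoint. It therefore forces $\rho=1$, and it also forces the closed boxes to cover the torus, which is the existence of limits. Thus one statement, Proposition \ref{P:vol}, serves for both directions of the classification. When $\rho=1$, the stability condition is read off from a polygon attached to each subgraph with one cycle (Proposition \ref{P:polygon}).

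The proof in \cite{Viv} is organized differently. It depends on the theorem of \cite{PT2} that open subsets of sN-type are the same as smoothable fine compactified Jacobians. It also needs an induction over partial normalizations with a lexicographic argument, a count on the resolution of a non-regular smoothing, and a deletion--contraction induction to recover $\n$. None of these steps occurs below. A second proof of Theorem \ref{ThmA} and of the principal equivalences in Theorem \ref{ThmB} is contained in the work of Fava--Pagani--Viviani \cite{FPV1,FPV2}. There properness comes from an extension of an algorithm of Esteves and from $\Theta$- and S-completeness, while the converse again goes through generalized break divisors and chip-firing representatives. Those papers also treat non-fine compactified Jacobians, which we do not. For a recent link between stability conditions and Lawrence polytopes, see Crepeau \cite{Cre}.

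Several of the ideas that we use come from earlier work.
\begin{itemize}
\item Projecting the cubical decomposition of $\R^{E(\Gamma)}$ goes back to Oda--Seshadri \cite{OS}. Tilings by boxes indexed by spanning trees appear in An--Baker--Kuperberg--Shokrieh \cite{ABKS} for break divisors, and in Christ--Payne--Shen \cite{CPS} for numerical polarizations. In \cite{ABKS} the matrix-tree theorem is deduced from the tiling, and in \cite[\S2.4]{Viv} the tiling is deduced from properness. We reverse both deductions.
\item The bijection in the proof of Theorem \ref{ThmC} is an argument in the style of Bia\l ynicki-Birula. For break divisors it is the geometric bijection of \cite{ABKS,Yu1}. The polygon of Proposition \ref{P:polygon} is the cycle of rational curves of \cite[\S3]{PT1}.
\item The splitting in Lemma \ref{L:res} is used in \cite[\S1.3]{Viv} to prove finiteness up to translation. Lemma \ref{L:uniq} adapts the minimum principle used there and in \cite{MV}. Lemma \ref{L:models} is the method of elementary modifications of Langton \cite{Lan} and Esteves \cite{Est}.
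\item Lemma \ref{L:BY} is due to Barmak and Yuen. It is not needed for Theorems \ref{ThmA}, \ref{ThmB} and \ref{ThmC}.
\end{itemize}

\subsection*{Open questions}
\begin{enumerate}
\item Which multiplicities $\rho$ occur for a given graph $\Gamma$?
\item Is there a version of the volume argument for the non-fine compactified Jacobians of \cite{FPV2}?
\end{enumerate}

\subsection*{Outline of the paper}
Section \ref{S:graphs} contains the combinatorics. Section \ref{S:curves} computes the types of limits of sheaves and proves the three theorems. The background that we quote is stated in Facts \ref{F:Kir}, \ref{F:fam}, \ref{F:TF}, \ref{F:val} and \ref{F:Ray}; none of it involves a stability condition.

\section{General V-stability conditions and tilings}\label{S:graphs}

\subsection{Notation on graphs}

Let $\Gamma=(V,E)$ be a finite connected graph, possibly with loops and multiple edges. We identify a spanning subgraph with its set of edges. Orient each edge $e$, from $e^-$ to $e^+$, and define
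\[
\partial:\R^E\to\R^V,\quad \partial e=e^+-e^-,\qquad\qquad
\delta:\R^V\to\R^E,\quad(\delta f)_e=f(e^+)-f(e^-).
\]
Put $H=\Z^E\cap\ker\partial=H_1(\Gamma,\Z)$. A \emph{divisor} is an element of $\Z^V$, and its \emph{chip-firing class} is its class modulo $\partial\delta\Z^V$. A \emph{length function} is an element $\ell\in\Z_{>0}^E$. We write $\ell x=(\ell_ex_e)_e$ and $\delta_\ell f=((\delta f)_e/\ell_e)_e$.

For $W\subset V$ and $\mu\in\R^V$, put $\mu_W=\sum_{v\in W}\mu_v$. For a spanning subgraph $G$, let $e_G(W)$ be the number of edges of $G$ with both ends in $W$, and $\val_G(W,W')$ the number of those joining $W$ to a disjoint set $W'$. The \emph{cut} of $W$ is the set of edges joining $W$ to $W^c$, and $\val_G(W)=\val_G(W,W^c)$. The divisor $\deg_G=\sum_{e\in G}(e^++e^-)$ records the degrees of the vertices in $G$.

We call $W$ \emph{biconnected} if the induced subgraphs $\Gamma[W]$ and $\Gamma[W^c]$ are non-empty and connected. A spanning tree $T$ is \emph{adapted} to such a $W$ if $\val_T(W)=1$. Equivalently, $T$ consists of a spanning tree of $\Gamma[W]$, a spanning tree of $\Gamma[W^c]$ and one edge of the cut.

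\begin{remark}\label{R:bond}
Let $\emptyset\ne A\subsetneq V$ with $\Gamma[A]$ connected, and let $W$ be a connected component of $\Gamma[A^c]$. Every edge of the cut of $W$ joins $W$ to $A$. Moreover $W$ is biconnected, because the other components of $\Gamma[A^c]$ are attached to $A$.
\end{remark}

\begin{fact}[Matrix-tree theorem]\label{F:Kir}
There are $c(\Gamma)$ chip-firing classes of each degree. For a basis $(z^i)$ of $H$ and a length function $\ell$,
\[
\det\Big(\sum_e\ell_ez^i_ez^j_e\Big)_{i,j}=\sum_Tw(T),\qquad w(T):=\prod_{e\notin T}\ell_e,
\]
where $T$ runs over the spanning trees.
\end{fact}

Both statements are classical consequences of the Cauchy--Binet formula; see also \cite[Thm.~5.2]{ABKS}.

\subsection{The poset of types}

A \emph{type} is a pair $(G,D)$ formed by a spanning subgraph $G$ and a divisor $D$ of degree $d-|E\setminus G|$. We will usually write it as $(G,\mu)$, in the centered coordinate
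\[
\mu:=D-\half\deg_G,\qquad\text{so that}\qquad\mu_V=m:=d-|E|.
\]
Types are ordered by the relations
\[
(G,\mu)<(G+e,\ \mu\pm\half\partial e)\qquad(e\notin G),
\]
which amount to adding one end of $e$ to $D$. For a set of types $\cP$, put $\cP(G)=\{\mu:(G,\mu)\in\cP\}$.

\begin{defi}
An \emph{upper set} is a set of types, all with connected graph, which is closed under going up in the order. Being of \emph{(numerical) sN-type} or of \emph{(numerical) N-type} is defined for upper sets as in Theorem \ref{ThmB}. A \emph{BD-set} is an upper set generated by a \emph{tree function}, that is, by a choice of one type $(T,\mu^T)$ for each spanning tree $T$.
\end{defi}

Types have the following geometric description. For $t\in\R$ put $\rd t=\half(\lfloor t\rfloor+\lceil t\rceil)$, so that
\begin{equation}\label{E:round}
\rd t-\rd s=|\Z\cap(s,t)|+\half|\Z\cap\{s,t\}|\qquad\text{for }s<t.
\end{equation}
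Fix a type $(\Gamma,\mu^0)$. Applying $\rd{\cdot}$ to each coordinate, we attach to $x\in\R^E$ the type
\[
\tau(x):=\big(\{e:x_e\in\Z\},\ \mu^0+\partial\rd x\big).
\]
The map $\tau$ is constant on the open faces of the decomposition of $\R^E$ into unit cubes, and $\rd x$ is the center of the face containing $x$. Since $\partial\Z^E$ consists of all divisors of degree $0$, every type occurs, and the faces of a given type form a single free orbit of $H$. Points in the closure of a face have larger or equal type. A \emph{tree face} is an open face whose graph is a spanning tree.

\subsection{General V-stability conditions and V-subsets}

Conditions \eqref{E:V} make sense on the graph $\Gamma$, with subsets of $V$ in place of subcurves and $\val_\Gamma$ in place of the number of intersection points. Set $\sigma_W:=\n_W-e_\Gamma(W)-\half$. Then $\n$ is a general V-stability condition if and only if
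\begin{equation}\label{E:sigma}
\sigma_W\in\half+\Z,\qquad\sigma_W+\sigma_{W^c}=m,\qquad\sigma_{W_1\sqcup W_2}-\sigma_{W_1}-\sigma_{W_2}=\pm\half,
\end{equation}
whenever the sets involved are biconnected. We use $\n$ and $\sigma$ interchangeably.

A type $(G,D)$ is \emph{stable} if $D_W+e_{E\setminus G}(W)\ge\n_W$ for all biconnected $W$. The difference of the two sides is $\mu_W-\sigma_W+\half(\val_G(W)-1)$. Taking $W$ and $W^c$ together, stability becomes
\begin{equation}\label{E:stable}
|\mu_W-\sigma_W|\le\half(\val_G(W)-1)\qquad\text{for all biconnected }W.
\end{equation}
The set $\cP_\sigma$ of stable types is the \emph{V-subset} of $\sigma$. It is an upper set. Indeed, adding an edge of the cut of $W$ changes $\mu_W$ by $\pm\half$ and raises the bound by $\half$, while adding any other edge changes neither. Also, if $G$ is disconnected, Remark \ref{R:bond} applied to a component $A$ of $G$ gives a biconnected $W$ with $\val_G(W)=0$, and then \eqref{E:stable} fails.

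Let $G$ be a connected spanning subgraph. Sets which are biconnected in $G$ are biconnected in $\Gamma$, so $\sigma$ restricts to a solution $\sigma|_G$ of \eqref{E:sigma} on $G$.

\begin{lemma}\label{L:res}
Let $G$ be connected. A type $(G,\mu)$ is stable as soon as \eqref{E:stable} holds for the sets which are biconnected in $G$. In other words, $\cP_\sigma(G)=\cP_{\sigma|_G}(G)$.
\end{lemma}

\begin{proof}
We prove \eqref{E:stable} by induction on $\val_G(W)$. Let $W$ be biconnected in $\Gamma$ but not in $G$. Replacing $W$ by $W^c$ if necessary, we may assume that $G[W]$ is disconnected. Extend a maximal forest of $G[W]$ to a spanning tree of $\Gamma[W]$, and delete one of the added edges. This splits $W$ into two sets $W_1,W_2$, each connected in $\Gamma$, with no edge of $G$ between them. As $G$ is connected, each $W_i$ is joined to $W^c$ by an edge of $G$. So $W_1,W_2$ are biconnected in $\Gamma$, and $\val_G(W)=\val_G(W_1)+\val_G(W_2)$ with both terms positive. By \eqref{E:sigma} and induction,
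\[
|\mu_W-\sigma_W|\le\half(\val_G(W_1)-1)+\half(\val_G(W_2)-1)+\half=\half(\val_G(W)-1).\qedhere
\]
\end{proof}

\begin{cor}\label{C:tree}
Every spanning tree $T$ carries exactly one stable type $(T,\mu^T)$. It is characterized by the equations $\mu^T_W=\sigma_W$ for the sets $W$ to which $T$ is adapted. In particular, $\cP_\sigma$ determines $\sigma$.
\end{cor}

\begin{proof}
By Lemma \ref{L:res}, stability on $T$ is equivalent to these equations. Fix any type $(T,\mu)$. The types on $T$ are the $(T,\mu+\partial y)$ with $y\in\Z^T$. If $W$ is the component of $T-e$ containing $e^+$, the equations for $W$ and $W^c$ both read $y_e=\sigma_W-\mu_W$. This is an integer, since both terms lie in $\half+\Z$.
\end{proof}

\begin{lemma}\label{L:uniq}
Let $\ell$ be a length function, $x\in\R^E$ and $f\in\R^V$. If $\tau(x)=(G,\mu)$ and $\tau(x+\delta_\ell f)=(G',\mu')$ are both stable, then $f$ is constant.
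\end{lemma}

\begin{proof}
Suppose not. Let $A$ be a connected component of the set where $f$ is minimal, and take $W$ as in Remark \ref{R:bond}. Then $\delta_\ell f$ is positive on the edges entering $W$ and negative on those leaving $W$. Summing \eqref{E:round} over the cut gives $\mu'_W-\mu_W\ge\half\val_G(W)+\half\val_{G'}(W)$. This contradicts \eqref{E:stable}.
\end{proof}

\subsection{The volume argument}

Call an upper set $\cP$ \emph{$\ell$-separated} if, for $x\in\Q^E$ and $f\in\Q^V$, the types $\tau(x)$ and $\tau(x+\delta_\ell f)$ can both lie in $\cP$ only when $f$ is constant.

\begin{prop}\label{P:vol}
Let $\cP$ be an $\ell$-separated upper set, and suppose that $|\cP(T)|=\rho\ge1$ for every spanning tree $T$. Then $\rho=1$. Moreover, for every $x\in\R^E$ there is $f\in\R^V$ such that $x+\delta_\ell f$ lies in the closure of a tree face with type in $\cP$.
\end{prop}

\begin{proof}
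Consider the linear map
\[
p:\R^E\to H^1(\Gamma,\R)=\R^E/\delta\R^V,\qquad x\mapsto[\ell x],
\]
whose kernel is $\delta_\ell\R^V$. Normalize volumes so that the lattice $H^1(\Gamma,\Z)$, dual to $H$, has covolume $1$. The edges outside a spanning tree $T$ give a basis of this lattice. Hence $p$ maps a tree face with graph $T$ bijectively onto an open box of volume $w(T)$. By Fact \ref{F:Kir}, the torus $\mathbb T=H^1(\Gamma,\R)/p(H)$ has volume $\sum_Tw(T)$.

Distinct tree faces with types in $\cP$ have disjoint boxes. Otherwise the boxes would share a rational point, whose two preimages would be distinct rational points differing by some $\delta_\ell f$ with $f\in\Q^V$.

For each $T$, these faces form $\rho$ free orbits of $H$. So the boxes project to a subset of $\mathbb T$ of volume $\rho\sum_Tw(T)$, and therefore $\rho=1$. The closed boxes then project to a compact subset of $\mathbb T$ of full measure, which must be all of $\mathbb T$. Since their union is invariant under $p(H)$, it contains $p(x)$.
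\end{proof}

\begin{cor}\label{C:tiling}
Let $\sigma$ be a general V-stability condition.
\begin{enumerate}[(i)]
\item If $\ell$ is a length function and $\ell x\in\Z^E$, there is $f\in\Z^V$, unique up to a constant, such that $\tau(x+\delta_\ell f)$ is stable.
\item $\cP_\sigma$ is a BD-set. In particular it is finite.
\item $\cP_\sigma$ is of sN-type.
\end{enumerate}
\end{cor}

\begin{proof}
By Corollary \ref{C:tree} and Lemma \ref{L:uniq}, Proposition \ref{P:vol} applies to $\cP_\sigma$. Thus for every $x\in\R^E$ there is $f\in\R^V$ such that $(G,\mu)=\tau(x+\delta_\ell f)$ lies above one of the types $(T,\mu^T)$, and so is stable. By Lemma \ref{L:uniq}, stability determines $f$ up to a constant.

(i) If $\ell x$ is integral, then $\delta f$ is integral on the edges of $G$. As $G$ is connected, $f$ is integral up to a constant.

(ii) If $\tau(x)$ is stable, then $f$ is constant, so $\tau(x)$ lies above some $(T,\mu^T)$.

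(iii) If $x\in\Z^E$ has type $(\Gamma,\mu)$ and $f\in\Z^V$, then $\tau(x+\delta f)=(\Gamma,\mu+\partial\delta f)$. So (i) with $\ell=1$ says that $\cP_\sigma$ is of N-type. Apply this to each $\sigma|_G$ and use Lemma \ref{L:res}.
\end{proof}

\subsection{The combinatorial classification}

We now recover a stability condition from an upper set.

\begin{prop}\label{P:polygon}
Every upper set $\cP$ of numerical sN-type is a V-subset.
\end{prop}

\begin{proof}
Write $\cP(T)=\{\mu^T\}$ for each spanning tree $T$.

\smallskip
\underline{Claim.} Let $G$ be a connected spanning subgraph with a unique cycle $C$, not a loop, and let $W\subset V$.
\begin{enumerate}[(a)]
\item If $C$ does not meet the cut of $W$, then $\mu^{G-e}_W$ is independent of $e\in C$.
\item If $C$ meets the cut of $W$ in exactly two edges $e,e'$, then $\mu^{G-e}_W=\mu^{G-e'}_W$, and $\mu^{G-e''}_W$ differs from this number by $\pm\half$ for every other edge $e''\in C$.
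\end{enumerate}

For $e\in C$, consider the segment with endpoints $\mu^{G-e}\pm\half\partial e\in\cP(G)$. These segments are the $|C|$ edges of a graph on the set $\cP(G)$, which has $c(G)=|C|$ elements. This graph must contain a cycle, and the cycle gives a relation $\sum\pm\partial e=0$ among its edges. The vectors $\partial e$ indexed by a proper subset of $C$ are linearly independent, so the cycle uses all the segments. Thus the segments form a closed polygon, and the $\mu^{G-e}$ are the midpoints of its sides.

The function $\mu\mapsto\mu_W$ changes by $\pm1$ along the sides that belong to the cut of $W$, and is constant along the others. This proves (a). In case (b) the function takes two values, differing by $1$, on the two arcs left by removing the sides $e$ and $e'$. At the midpoints of these two sides it takes the average value. The Claim follows.

\smallskip
For $W$ biconnected, put $\sigma_W:=\mu^T_W$, where $T$ is adapted to $W$. One can pass between any two adapted trees by exchanging one edge at a time inside $\Gamma[W]$ or $\Gamma[W^c]$, and by exchanging the edge in the cut. By (a) and (b), $\sigma_W$ does not depend on $T$. The first two conditions in \eqref{E:sigma} are clear.

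For the third, let $W_1$, $W_2$ and $W=W_1\sqcup W_2$ be biconnected, and put $W_3=W^c$. The union of any two of the $W_i$ is connected, so we may choose an edge $e_{ij}$ between $W_i$ and $W_j$. Let $G$ consist of $e_{12},e_{13},e_{23}$ and a spanning tree of each $\Gamma[W_i]$. The tree $G-e_{12}$ is adapted to $W_1$ and $W_2$, and $G-e_{13}$ is adapted to $W$. By (b),
\[
\sigma_W-\sigma_{W_1}-\sigma_{W_2}=\mu^{G-e_{13}}_W-\mu^{G-e_{12}}_W=\pm\half.
\]
So $\sigma$ is a general V-stability condition. By Corollary \ref{C:tree}, its stable types on spanning trees are the $(T,\mu^T)$. Corollary \ref{C:tiling}(ii) gives $\cP_\sigma\subset\cP$. Equality holds because, by Corollary \ref{C:tiling}(iii), both sets have $c(G)$ elements over each $G$.
\end{proof}

The rest of this subsection is not used in Section \ref{S:curves}. The next lemma is the argument of Barmak and Yuen \cite[Thm.~3.5.1]{Yu2}, in the form given to it in \cite[\S1.4]{Viv}.

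\begin{lemma}\label{L:BY}
If $\cP$ is a BD-set and $G$ is a connected spanning subgraph, then
\[
|\cP(\Gamma)|-c(\Gamma)\ \ge\ |\cP(G)|-c(G)\ \ge\ 0.
\]
\end{lemma}

\begin{proof}
We use induction on $|E|$, the case of a tree being clear. Since $\cP$ restricts to a BD-set on each connected spanning subgraph, it suffices to prove the first inequality for $G=\Gamma-e$. If $e$ is a loop, it is an equality. Otherwise let $q:\R^V\to\R^{V(\Gamma/e)}$ be the projection along $\partial e$. The vectors $q(\mu^T)$ with $e\in T$ generate a BD-set $\cP'$ on $\Gamma/e$, and $\cP'(\Gamma/e)\subset q(\cP(\Gamma))$. By induction, $\cP(\Gamma)$ meets at least $c(\Gamma/e)$ lines parallel to $\partial e$. On each of them it has a first point in the direction $\partial e$. For $\nu\in\cP(\Gamma-e)$, the point $\nu+\half\partial e$ of $\cP(\Gamma)$ is not a first point, being preceded by $\nu-\half\partial e$. Hence $|\cP(\Gamma)|\ge c(\Gamma/e)+|\cP(\Gamma-e)|$, and $c(\Gamma/e)=c(\Gamma)-c(\Gamma-e)$.
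\end{proof}

\begin{thm}[{\cite[\S1.5]{Viv}}]\label{T:comb}
For a set of types $\cP$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\cP$ is a V-subset;
\item $\cP$ is an upper set of sN-type;
\item $\cP$ is an upper set of numerical sN-type;
\item $\cP$ is a BD-set of N-type;
\item $\cP$ is a BD-set of numerical N-type.
\end{enumerate}
The map $\sigma\mapsto(\mu^T)_T$ of Corollary \ref{C:tree} is a bijection from general V-stability conditions onto tree functions whose BD-set is of numerical N-type, and this BD-set is $\cP_\sigma$.
\end{thm}

\begin{proof}
By Corollary \ref{C:tiling}, (a) implies (b) and (d). By Fact \ref{F:Kir}, (b) implies (c) and (d) implies (e). Lemma \ref{L:BY} gives (e)$\Rightarrow$(c), and Proposition \ref{P:polygon} gives (c)$\Rightarrow$(a). The last assertion follows from these equivalences and Corollary \ref{C:tree}.
\end{proof}

\section{Fine compactified Jacobians}\label{S:curves}

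\subsection{Notation on nodal curves}

From now on $\Gamma$ is the dual graph of $X$. We write $X_W$ for the subcurve given by $W\subset V$, and we identify edges with nodes. A nodal curve over an arbitrary field is \emph{split} if its components are geometrically irreducible and its nodes and their branches are rational. Dual graphs and types make sense for split curves.

Let $\Lambda$ be a complete Noetherian local ring with residue field $k$, and let $\bX\to B=\Spec\Lambda$ be flat and proper with closed fiber $X$. Such a family has a section through each smooth $k$-point of $X$, so it is projective. Its complete local ring at the node $e$ has the form $\Lambda[[y,y']]/(yy'-t_e)$ with $t_e\in\Lambda$.

\begin{fact}[{see \cite[\S1]{DM}}]\label{F:fam}\
\begin{enumerate}[(i)]
\item The fiber over $b\in B$ is split, and its dual graph $\Gamma_b$ is obtained from $\Gamma$ by contracting the edges with $t_e(b)\ne0$. For $W$ biconnected, let $B_W\subset B$ be the closed locus where $t_e=0$ for all $e$ in the cut of $W$. Over $B_W$, the family is the union of two families $\bX_W$, $\bX_{W^c}$ of nodal curves with closed fibers $X_W$, $X_{W^c}$.
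\item For the semiuniversal deformation, $\Lambda=R_X$ is a power series ring over $k$, and the $t_e$ are part of a system of coordinates.
\end{enumerate}
\end{fact}

In particular, a local homomorphism $R_X\to k[[\pi]]$ with $t_e\mapsto\pi$ for all $e$ gives a regular smoothing of $X$.

\subsection{Torsion-free sheaves and their specializations}

A sheaf $I$ of type $(G,D)$ is the push-forward of a line bundle of multidegree $D$ on the partial normalization of $X$ at $E\setminus G$. Hence $\deg_{X_W}I=D_W+e_{E\setminus G}(W)$, and $\J_X(\n)$ is the locus of sheaves of stable type.

\begin{fact}\label{F:TF}\
\begin{enumerate}[(i)]
\item \textup{(\cite{OS}, \cite[\S5]{MV})} The sheaves of a given type $(G,D)$ form a single orbit of the generalized Jacobian $\Pic^{\underline0}_X$. Their automorphism group in $\TF^d_X$ is a torus, which is trivial exactly when $G$ is connected; in that case they are called \emph{simple}. The orbits form a locally finite stratification, and the closure of an orbit is the union of the orbits of smaller or equal type.
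\item \textup{(\cite{AK}, \cite[Thm.~B]{Est}; for the local structure, \cite[\S3]{Fal}, \cite[\S3]{CMKV})} The simple sheaves form an open substack $\Simp^d_{\bX/B}\subset\TF^d_{\bX/B}$. It is a quasi-separated scheme with a universal sheaf, flat and locally of finite type over $B$, and it is smooth over $B$ exactly at the line bundles.
\end{enumerate}
\end{fact}

In the next three lemmas, $R$ is a discrete valuation ring with uniformizer $\pi$, and $\X/R$ is a flat proper family of connected nodal curves whose special fiber is split, with dual graph $\Gamma$. A \emph{model} is an $R$-flat coherent sheaf $\I$ on $\X$ whose fibers are torsion-free of rank $1$ and degree $d$. Its \emph{type} is the type of its special fiber $I$. The local ring of $\X$ at the generic point $\xi_v$ of the component $X_v$ is a discrete valuation ring with uniformizer $\pi$, and $\I_{\xi_v}$ is free of rank one over it.

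\begin{lemma}\label{L:models}
Let $\I$ be a model. For each $f\in\Z^V$ there is a unique model $\I^f\subset\I[1/\pi]$ with the same generic fiber and with stalks $\pi^{f(v)}\I_{\xi_v}$. Every model with generic fiber $\I_\eta$ is of this form.
\end{lemma}

\begin{proof}
As $I$ is torsion-free, a local section of $\I$ which is divisible by $\pi$ at the points $\xi_v$ is divisible by $\pi$. So a model is determined by its generic fiber and its stalks at the $\xi_v$. This gives uniqueness and the last assertion.

For $w\in V$, the special fiber $I'$ of $\ker(\I\to I_{X_w})$ is an extension
\begin{equation}\label{E:ext}
0\to I_{X_w}\to I'\to\ker(I\to I_{X_w})\to0,
\end{equation}
so it is torsion-free. Hence this kernel is $\I^{1_w}$, where $1_w$ is the indicator function of $w$. Iterating and multiplying by powers of $\pi$, we obtain every $\I^f$.
\end{proof}

We first apply this to the constant family (compare \cite[\S12]{OS}).

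\begin{lemma}\label{L:const}
Let $R=k[[\pi]]$ and $\X=X\times_k\Spec R$, and let $(G,\mu)$ be a type. There are models $\I_a$, for $a\in\Z^G$, such that $\I_a^f\cong\I_{a+(\delta f)|_G}$, the generic fiber of $\I_a$ has type $(G,\mu)$, and its special fiber has type
\[
\Big(\{e\in G:a_e=0\},\ \ \mu+\half\sum_{e\in G}\sgn(a_e)\,\partial e\Big).
\]
\end{lemma}

\begin{proof}
Take a line bundle $L$ of multidegree $D=\mu+\half\deg_G$ on the normalization $\nu:\widetilde X\to X$, and trivialize it at the two points $p_e^\pm\in\widetilde X_{e^\pm}$ over each node. Let $\I_a\subset\nu_*L\otimes_kR$ be the sheaf of sections $s$ such that
\[
s(p_e^-)=\pi^{a_e}s(p_e^+)\qquad\text{for all }e\in G.
\]
After clearing denominators, these equations define a surjection onto an $R$-flat sheaf, so the formation of $\I_a$ commutes with base change. On the special fiber the equation at $e$ is a gluing condition if $a_e=0$. It is $s(p_e^-)=0$ if $a_e>0$, and $s(p_e^+)=0$ if $a_e<0$. This gives the stated types. Finally, multiplication by $\pi^{f(v)}$ on each $\widetilde X_v$ identifies $\I_{a+(\delta f)|_G}$ with $\I_a^f$.
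\end{proof}

Suppose now that $\X_\eta$ is smooth. Then $\X$ is a normal surface, and its complete local ring at $e$ is $\widehat R[[y,y']]/(yy'-\pi^{\ell_e})$ for a length function $\ell$. The models are the sheaves $\cO_\X(Z)$, where $Z$ is a Weil divisor of degree $d$ on $\X_\eta$. In particular every line bundle of degree $d$ on $\X_\eta$ has a model.

\begin{lemma}\label{L:smooth}
Suppose that $\X_\eta$ is smooth. For every model $\I$ there is $x\in\R^E$, with $\ell x\in\Z^E$, such that
\[
\I^f\text{ has type }\tau(x+\delta_\ell f)\quad\text{for all }f\in\Z^V.
\]
If $R$ is complete with residue field $k$, every $x$ with $\ell x\in\Z^E$ arises in this way.
\end{lemma}

\begin{proof}
The class group of the complete local ring at $e$ is $\Z/\ell_e$, where the ideals of the branches at $e^+$ and $e^-$ have classes $1$ and $-1$. A model is free at $e$ exactly when its class there vanishes. Choose $x$ so that $\ell_ex_e\in\Z$ represents the class of $\I$ at $e$. Then $\I^f=\I(-\sum f(v)X_v)$ has class $\ell_ex_e+(\delta f)_e$, so its type has the same graph as $\tau(x+\delta_\ell f)$. Adding $z\in\Z^E$ to $x$ adds $\partial z$ to the second entry of $\tau(x)$. We can therefore arrange that $\I$ has type $\tau(x)$.

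It remains to show that the second entries on the two sides change by the same amount when $f$ is replaced by $f+1_w$. Both have total sum $m$, so it is enough to compare them at a vertex $v\ne w$. Let $G$ and $G'$ be the graphs before and after; they differ only in the cut of $\{w\}$. By \eqref{E:ext}, the sheaves $I'$ and $\ker(I\to I_{X_w})$ have the same torsion-free quotient on $X_v$. Hence $D_v$ drops by $\val_G(v,w)$, and $\mu_v$ drops by
\[
\val_G(v,w)+\half\big(\val_{G'}(v,w)-\val_G(v,w)\big)=\half\val_G(v,w)+\half\val_{G'}(v,w).
\]
On the other side, the coordinate of an edge $e$ between $v$ and $w$ moves to an adjacent point of $\ell_e^{-1}\Z$, upwards if $e^+=w$ and downwards if $e^-=w$. No integer is strictly crossed, so \eqref{E:round} gives the same drop at $v$.

For the last assertion, it is enough to find a model with local classes $\ell x$ and type $\tau(x)$. If $\ell_e>1$, the section $(y,y')=(\pi,\pi^{\ell_e-1})$ through $e$ generates the class group at $e$, since together with one branch it forms the divisor of $y-\pi$. A combination of these sections has the required local classes. Adding sections through smooth points then adjusts the multidegree arbitrarily.
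\end{proof}

\subsection{The multiplicity of a fine compactified Jacobian}

Let $\J$ be a fine compactified Jacobian and let $\cP=\cP(\J)$. The following observation is \cite[Lemma~7.2]{PT2}; we include a proof.

\begin{lemma}\label{L:orbits}
$\J$ is a union of orbits of simple sheaves, $\cP$ is a finite upper set, and the irreducible components of $\J$ correspond bijectively to the elements of $\cP(\Gamma)$.
\end{lemma}

\begin{proof}
The automorphism groups of points of $\J$ are proper tori, hence trivial. The set of pairs $(L,I)\in\Pic^{\underline0}_X\times\J$ with $L\otimes I\notin\J$ is closed. Since $\J$ is proper, its image in $\Pic^{\underline0}_X$ is closed, and this image misses the identity. So $L\otimes\J\subset\J$ for all $L$ in a dense open subset $U$. As $U\cdot U=\Pic^{\underline0}_X$, the scheme $\J$ is a union of orbits. The rest follows from Fact \ref{F:TF}(i), because $\J$ is open and quasi-compact.
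\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Both sides vanish if $G$ is disconnected, so let $G$ be connected. Call $a\in\Z^G$ \emph{generic} if its signed sum along every cycle of $G$ is non-zero. For a spanning tree $T\subset G$, let $a^T$ be the unique element of $a+(\delta\Z^V)|_G$ which vanishes on $T$. If $a$ is generic, then $a^T_e\ne0$ for all $e\in G\setminus T$.

\smallskip
\underline{Claim.} For generic $a$, the following map is a bijection:
\begin{equation}\label{E:BB}
\coprod_{T\subset G}\cP(T)\longrightarrow\cP(G),\qquad(T,\nu)\longmapsto\nu-\half\sum_{e\in G\setminus T}\sgn(a^T_e)\,\partial e.
\end{equation}

The map is well defined because $\cP$ is an upper set. Given $\mu\in\cP(G)$, consider the models of Lemma \ref{L:const}. The preimages of $\mu$ correspond to the trees $T$ for which the special fiber of $\I_{a^T}$ lies in $\J$. The generic fiber of $\I_a$ lies in $\J$, so by properness it has a unique model, up to isomorphism, with special fiber in $\J$. Hence there is at most one such $T$. By Lemmas \ref{L:models} and \ref{L:const}, this model is $\I_b$ for some $b\in a+(\delta\Z^V)|_G$. The graph $\{e:b_e=0\}$ is connected by Lemma \ref{L:orbits}, and it contains no cycle because $a$ is generic. So it is a spanning tree $T$, and $b=a^T$. This proves the Claim.

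\smallskip
Suppose that $G$ has a unique cycle $C$, not a loop. Since $\cP$ does not depend on the orientation of $\Gamma$, we may orient $C$ cyclically. Applying the Claim to $a$ and $-a$, we see that both maps $(G-e,\nu)\mapsto\nu\pm\half\partial e$ are bijections onto $\cP(G)$. Compute the sum of the elements of $\cP(G)$ with each of them and subtract:
\[
\sum_{e\in C}|\cP(G-e)|\,\partial e=0.
\]
This says that $|\cP(G-e)|$ is the same for all $e\in C$. Any two spanning trees are related by a sequence of single edge exchanges, so $\rho:=|\cP(T)|$ is independent of $T$. Now \eqref{E:BB} gives $|\cP(G)|=\rho\,c(G)$ for every connected $G$, and $\rho\ge1$ because $\J\ne\emptyset$.
\end{proof}

\subsection{Fine V-compactified Jacobians}

We need two more standard results.

\begin{fact}[{\cite[Tag 0CMF]{St}}]\label{F:val}
Let $Y\to B$ be a morphism of finite type of Noetherian schemes, and let $U\subset Y$ be open and dense. Suppose that, for every discrete valuation ring $R$ over $B$, every $B$-morphism $\Spec\operatorname{Frac}R\to U$ extends uniquely to a $B$-morphism $\Spec R\to Y$. Then $Y\to B$ is proper.
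\end{fact}

\begin{fact}[{Raynaud \cite{Ray}; see \cite[\S9.5]{BLR}, \cite[\S3]{Cap}}]\label{F:Ray}
Let $\X/R$ be a regular smoothing of $X$, and choose one divisor in each chip-firing class of degree $d$. The open subscheme of $\Pic^d_{\X/R}$ formed by the generic fiber and by the line bundles on $X$ with the chosen multidegrees is the N\'eron model of $\Pic^d_{\X_\eta}$.
\end{fact}

\begin{prop}\label{P:proper}
Let $\bX\to B$ be as in Fact \ref{F:fam}, with $B$ integral and smooth generic fiber. For every general V-stability condition $\n$, there is an open subscheme $\J_\bX(\n)\subset\TF^d_{\bX/B}$, proper and flat over $B$, with closed fiber $\J_X(\n)$ and generic fiber $\Pic^d_{\bX_\eta}$.
\end{prop}

\begin{proof}
The biconnected subsets of $\Gamma_b$ correspond to the biconnected $W\subset V$ with $b\in B_W$, and valences are preserved. So $\n$ induces a general V-stability condition on each fiber. Let $\J_\bX(\n)$ be the locus of sheaves which are stable on their fiber.

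This locus is open. Indeed, in a family of sheaves of finite type over $B_W$, the number $\chi(I)-\chi(I_{\bX_W})$ is the Euler characteristic of $\mathcal Hom(\cO_{\bX_{W^c}},I)$. Up to a constant, it equals $\dim\Hom(\cO_{\bX_{W^c}},I(N))$ for $N\gg0$, which is upper semicontinuous. Hence the condition $\deg_{\bX_W}I<\n_W$ is closed.

Stable sheaves are simple, so $\J_\bX(\n)$ is a flat $B$-scheme by Fact \ref{F:TF}(ii). There are finitely many graphs $\Gamma_b$, each with finitely many stable types by Corollary \ref{C:tiling}(ii). So the stable sheaves form a bounded family, and $\J_\bX(\n)$ is of finite type.

By flatness, the open subset $U$ of line bundles on smooth fibers is dense. By Fact \ref{F:val}, it remains to consider a base change $\X/R$ of $\bX$ with smooth generic fiber, and to show that a line bundle of degree $d$ on $\X_\eta$ has a unique stable model up to isomorphism. By Lemmas \ref{L:models} and \ref{L:smooth}, its models are sheaves $\I^f$ of type $\tau(x+\delta_\ell f)$. Adding a constant to $f$ does not change the isomorphism class. We conclude by Corollary \ref{C:tiling}(i), applied to the dual graph of the special fiber of $\X$.
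\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Apply Proposition \ref{P:proper} to a smoothing over $k[[\pi]]$. It shows that $\J_X(\n)$ is open and proper. The total space is flat with connected generic fiber, hence connected. It is proper over a complete local ring, so its closed fiber is non-empty and connected. Finally, $\J_X(\n)$ determines the set of stable types, and this determines $\n$ by Corollary \ref{C:tree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $\cP=\cP(\J)$, and let $\rho$ be the multiplicity of $\J$. We show that \eqref{B:V} implies all the other conditions, that each of them implies $\rho=1$, and that $\rho=1$ implies \eqref{B:V}.

\smallskip
$\bullet$ \emph{Condition \eqref{B:V} implies the others.} Proposition \ref{P:proper} gives \eqref{B:univ}. It also gives \eqref{B:sm}, since properness over $R$ may be checked over $\widehat R$. Corollary \ref{C:tiling}(iii) gives \eqref{B:sN}, and hence \eqref{B:nsN}--\eqref{B:irr} by Fact \ref{F:Kir} and Lemma \ref{L:orbits}. Conditions \eqref{B:sm} and \eqref{B:N} give \eqref{B:Ner}, by Facts \ref{F:TF}(ii) and \ref{F:Ray}.

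\smallskip
$\bullet$ \emph{Each of \eqref{B:sN}--\eqref{B:irr} implies $\rho=1$.} Each of them gives $|\cP(\Gamma)|=c(\Gamma)$, so this follows from Theorem \ref{ThmC}.

\smallskip
$\bullet$ \emph{Each of \eqref{B:univ}--\eqref{B:Ner} implies $\rho=1$.} Each of them provides a smoothing $\X/R$ and a separated open substack of $\TF^d_{\X/R}$ with special fiber $\J$. For \eqref{B:univ}, \eqref{B:sm} and \eqref{B:Ner}, use the regular smoothing described after Fact \ref{F:fam}. Let $\ell$ be the length function of $\X$. By Theorem \ref{ThmC} and Proposition \ref{P:vol}, it suffices to show that $\cP$ is $\ell$-separated.

Let $x\in\Q^E$ and $f\in\Q^V$ with $\tau(x),\tau(x+\delta_\ell f)\in\cP$, and choose $N\ge1$ such that $Nx$ and $Nf$ are integral. After base change to $\widehat R[\pi^{1/N}]$ the length function is $N\ell$, and $\delta_{N\ell}(Nf)=\delta_\ell f$. By Lemma \ref{L:smooth} there is a model $\I$ of type $\tau(x)$ such that $\I^{Nf}$ has type $\tau(x+\delta_\ell f)$. These two models have the same generic fiber, and their special fibers lie in $\J$ by Lemma \ref{L:orbits}. By separatedness they are isomorphic. An isomorphism between them is a scalar on the generic fiber, so $f$ is constant.

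\smallskip
$\bullet$ \emph{If $\rho=1$, then \eqref{B:V} holds.} By Theorem \ref{ThmC}, $\cP$ is of numerical sN-type. By Proposition \ref{P:polygon}, it is the V-subset of some $\n$. By Lemma \ref{L:orbits}, $\J=\J_X(\n)$.
\end{proof}

\begin{thebibliography}{CMKV}

\bibitem[AK]{AK} A.~Altman, S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980), 50--112.

\bibitem[ABKS]{ABKS} Y.~An, M.~Baker, G.~Kuperberg, F.~Shokrieh, \emph{Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem}, Forum Math. Sigma 2 (2014), e24.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Cap]{Cap} L.~Caporaso, \emph{N\'eron models and compactified Picard schemes over the moduli stack of stable curves}, Amer. J. Math. 130 (2008), 1--47.

\bibitem[CMKV]{CMKV} S.~Casalaina-Martin, J.~L.~Kass, F.~Viviani, \emph{The local structure of compactified Jacobians}, Proc. Lond. Math. Soc. 110 (2015), 510--542.

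\bibitem[CPS]{CPS} K.~Christ, S.~Payne, T.~Shen, \emph{Compactified Jacobians as Mumford models}, arXiv:1912.03653.

\bibitem[Cre]{Cre} N.~Crepeau, \emph{Stability conditions and subdivisions of Lawrence polytopes}, arXiv:2610.00591.

\bibitem[DM]{DM} P.~Deligne, D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem[Est]{Est} E.~Esteves, \emph{Compactifying the relative Jacobian over families of reduced curves}, Trans. Amer. Math. Soc. 353 (2001), 3045--3095.

\bibitem[Fal]{Fal} G.~Faltings, \emph{Moduli-stacks for bundles on semistable curves}, Math. Ann. 304 (1996), 489--515.

\bibitem[FPV1]{FPV1} M.~Fava, N.~Pagani, F.~Viviani, \emph{A new class of compactified Jacobians for families of reduced curves}, arXiv:2505.08609.

\bibitem[FPV2]{FPV2} M.~Fava, N.~Pagani, F.~Viviani, \emph{A complete theory of smoothable compactified Jacobians of nodal curves}, arXiv:2412.03532.

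\bibitem[Lan]{Lan} S.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.

\bibitem[MV]{MV} M.~Melo, F.~Viviani, \emph{Fine compactified Jacobians}, Math. Nachr. 285 (2012), 997--1031.

\bibitem[OS]{OS} T.~Oda, C.~S.~Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. 253 (1979), 1--90.

\bibitem[PT1]{PT1} N.~Pagani, O.~Tommasi, \emph{Geometry of genus one fine compactified universal Jacobians}, arXiv:2012.09142.

\bibitem[PT2]{PT2} N.~Pagani, O.~Tommasi, \emph{Stability conditions for line bundles on nodal curves}, arXiv:2309.08509.

\bibitem[Ray]{Ray} M.~Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES 38 (1970), 27--76.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Viv]{Viv} F.~Viviani, \emph{On the classification of fine compactified Jacobians of nodal curves}, arXiv:2310.20317.

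\bibitem[Yu1]{Yu1} C.~H.~Yuen, \emph{Geometric bijections between spanning trees and break divisors}, J. Combin. Theory Ser. A 152 (2017), 159--189.

\bibitem[Yu2]{Yu2} C.~H.~Yuen, \emph{Geometric bijections of graphs and regular matroids}, Ph.D. thesis, Georgia Institute of Technology, 2018.

\end{thebibliography}

\end{document}
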